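\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\Part}{{\rm Part}}
\newcommand{\Ult}{{\rm Ult}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\st}{\mid}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bT}{{\mathbb T}}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}


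\begin{document}

\title{Strong compactness and Jech's partition property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that strong compactness does not imply the two-cardinal partition property introduced by Thomas Jech. Relative to a supercompact cardinal, it is consistent that $\kappa$ is strongly compact while some two-colouring of pairs from $P_\kappa(\kappa^{+\omega})$ has no cofinal homogeneous set. This answers a question that goes back to Jech, and shows that a theorem of Pierre Matet cannot be reversed.
\end{abstract}

\maketitle

\section{Introduction}\label{section_introduction}

An inaccessible cardinal $\kappa$ has the tree property exactly when it satisfies the partition relation $\kappa\to(\kappa)^2_2$. In \cite{Jech}, Jech transferred both properties from $\kappa$ to the set $P_\kappa\zeta$ of all subsets of $\zeta$ of size less than $\kappa$. His two-cardinal tree property characterizes the strongly compact cardinals among the inaccessibles. The purpose of this paper is to show that his partition property does not.

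Call $H\subseteq P_\kappa\zeta$ \emph{cofinal} if every element of $P_\kappa\zeta$ is a subset of an element of $H$, and write $[H]^2_\subset=\{\langle x,y\rangle\in H\times H\st x\subsetneq y\}$.

\begin{definition}[Jech]
Let $\kappa$ be regular and uncountable, and let $\zeta\geq\kappa$ be a cardinal. The \emph{partition property} $\Part(\kappa,\zeta)$ states that every $c\colon[P_\kappa\zeta]^2_\subset\to2$ has a cofinal \emph{homogeneous} set, that is, a cofinal $H\subseteq P_\kappa\zeta$ such that $c$ is constant on $[H]^2_\subset$.
\end{definition}

The following results place this property between strong compactness and supercompactness. Further background can be found in \cite[Section 25]{Kanamori}.

\begin{fact}\label{fact_known}\quad
\begin{enumerate}
\item {\rm(Menas \cite{Menas})} If $\kappa$ is supercompact, then $\Part(\kappa,\zeta)$ holds for all $\zeta\geq\kappa$.
\item {\rm(Magidor \cite{Magidor74})} If for all $\zeta\geq\kappa$, every $c\colon[P_\kappa\zeta]^2_\subset\to2$ has a stationary homogeneous set, then $\kappa$ is supercompact.
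\item {\rm(Matet \cite{MatetCompact})} If $\Part(\kappa,\zeta)$ holds for all $\zeta\geq\kappa$, then $\kappa$ is strongly compact.
\end{enumerate}
\end{fact}

The question whether strong compactness suffices in (1), or in other words whether (3) can be reversed, goes back to \cite{Jech}, and to our knowledge it has remained open. On the positive side, Matet \cite{MatetCategory} derived the partition property from compactness together with the largeness of a covering number for category, and Jech and Shelah \cite{JechShelah} proved its analogue for the finite subsets of $\omega_1$. On the negative side, there can be normal measures which contain no homogeneous set for some colouring (see \cite{Menas,KunenPelletier}), and Matet \cite{MatetBracket} found strong colourings on suitably chosen cofinal subsets of $P_\kappa\zeta$. These negative results confine the homogeneous set to a prescribed ultrafilter or to a prescribed set. They apply to supercompact cardinals too, and so they do not bear on $\Part(\kappa,\zeta)$ itself.

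We answer the question negatively. The first and last assumptions in the theorem below can be arranged in any model with a supercompact cardinal, by forcing the $\GCH$ and truncating the universe.

\begin{theorem}\label{theorem_main}
Suppose the $\GCH$ holds, $\kappa$ is supercompact, and there is no inaccessible cardinal above $\kappa$. Then there is a forcing extension in which $\kappa$ is strongly compact, and both $\Part(\kappa,\kappa^{+\omega})$ and $\Part(\kappa,\kappa^{+\omega+1})$ fail.

In fact, in this extension, for $\zeta\in\{\kappa^{+\omega},\kappa^{+\omega+1}\}$ and every nonzero cardinal $\tau<\kappa$, there is $c\colon[P_\kappa\zeta]^2_\subset\to\tau$ such that every cofinal $H\subseteq P_\kappa\zeta$ has an element $y$ with
\[\{c(x,y)\st x\in H,\ x\subsetneq y,\ |x|<|y\cap\kappa|\}=\tau.\]
\end{theorem}

The clause $|x|<|y\cap\kappa|$ shows that the common variant of the partition property, in which only pairs of this kind are coloured, fails as well.

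Our colouring resembles a scheme that Cody and Holy \cite[Sections 2 and 3]{CodyHoly} use to extend work of Baumgartner \cite{Baumgartner} on subtle and ineffable sets. They attach to each point a witness against the homogeneous sets below it, and code all the witnesses into one object. Statements about almost all points are then verified in an ultrapower, generic or of a small model, in which canonical functions represent the relevant global objects. Here, each $y\in P_\kappa\zeta$ will be given a witness against the traces on $y$ of all potential homogeneous sets. The main difficulty is that a cofinal set only yields a fine ultrafilter, not a normal one, so there are no canonical functions to tell $y$ where these traces lie and how large they are. We use a small model to bound the number of candidates for such a function, and let $y$ deal with all candidates at once.

In Section \ref{section_ultrapowers}, we set up these ultrapowers and estimate the size of the traces. In Section \ref{section_colourings}, we construct the colouring from three combinatorial hypotheses (see Theorem \ref{theorem_colouring}). Neither section involves forcing. In Section \ref{section_preparation}, we prepare a supercompact cardinal by adding a stationary set with few reflection points, together with a generic filter for an ultrapower. In Section \ref{section_splitting}, we force below $\kappa$ to obtain all three hypotheses, and we check that $\kappa$ stays strongly compact. In Section \ref{section_questions}, we record some consequences, and the cases that our method leaves open, in particular that of $\Part(\kappa,\kappa^+)$.

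Throughout, for an inaccessible cardinal $\mu$, we write
\[\theta_\mu=\mu^{+\omega+1}.\]
A set of ordinals $S$ \emph{reflects at} $\delta$ if $\cf(\delta)>\omega$ and $S\cap\delta$ is stationary in $\delta$. A forcing is \emph{$\sigma$-closed} (\emph{$\sigma$-directed closed}) if decreasing sequences (directed sets) of size less than $\sigma$ have lower bounds. It is \emph{$\sigma$-strategically closed} if, in the game of building a decreasing sequence of conditions, the player who moves at even stages, including limits, has a strategy to continue through all stages below $\sigma$.

\section{Ultrapowers of small models}\label{section_ultrapowers}

\subsection{The setting}

In this section, we assume that $\kappa$ is inaccessible, that $\lambda>\kappa$ is a cardinal of cofinality $\omega$ with $2^\lambda=\lambda^+$, and that $P$ is either $P_\kappa\lambda$ or $P_\kappa(\lambda^+)$. Since $\lambda^+\leq\lambda^\omega\leq|P|\leq(\lambda^+)^\lambda=\lambda^+$, we can fix an injective enumeration $\langle x_\alpha\st\alpha<\lambda^+\rangle$ of $P$. For $y\in P$, let
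\[y^*=\{\alpha<\lambda^+\st x_\alpha\subsetneq y\}.\]
Note that $|y^*|<\kappa$.

We also fix a stationary set $S\subseteq\lambda^+$ of ordinals of cofinality $\omega$, and a partition $\langle S_\alpha\st\alpha<\lambda^+\rangle$ of $S$ into stationary sets. For $\delta<\lambda^+$, let
\[X_\delta=\{\alpha<\lambda^+\st S_\alpha\text{ reflects at }\delta\}.\]

\begin{observation}\label{observation_basic}\quad
\begin{enumerate}
\item Every cofinal subset of $P$ has size $\lambda^+$.
\item If $X_\delta\neq\emptyset$, then $S$ reflects at $\delta$, and $|X_\delta|\leq\cf(\delta)$.
\end{enumerate}
\end{observation}

\begin{proof}
If $H$ is cofinal, then $\lambda^+=\bigcup_{y\in H}y^*$, which gives (1). For (2), the sets $S_\alpha$ with $\alpha\in X_\delta$ are disjoint, and all of them meet a fixed club in $\delta$ of size $\cf(\delta)$.
\end{proof}

As $(\lambda^+)^\lambda=\lambda^+$, we may fix $N\prec H(\lambda^{++})$ of size $\lambda^+$ which is closed under $\lambda$-sequences, includes $\lambda^+$, and has $\langle x_\alpha\st\alpha<\lambda^+\rangle$ and $\langle S_\alpha\st\alpha<\lambda^+\rangle$ as elements. Then $N$ is transitive, and it is a $\lambda^+$-model in the terminology of \cite{CodyHoly}.

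Let $U$ be a $\kappa$-complete ultrafilter on $P$ which is \emph{fine}, so that $\{y\st x\subsetneq y\}\in U$ for all $x\in P$. We form the ultrapower of $N$ by $U$, using only those functions with domain $P$ that belong to $N$. \L o\'s' theorem holds, because $N$ satisfies collection and thinks that every set can be well-ordered. The ultrapower is well-founded, because $U$ is countably complete. We write $j\colon N\to\Ult$ for the embedding into its transitive collapse. By countable completeness again, $j$ is continuous at ordinals of cofinality~$\omega$.

\subsection{A substitute for canonical functions}

Without normality, $j[\lambda^+]$ need not be an element of $\Ult$. The next lemma provides a function $y\mapsto X_{F(y)}$ that represents a superset of $j[\lambda^+]$, and shows that every set of size $\lambda$ leaves a large trace on it. Its first clause comes from the classical analysis of $\sup j[\lambda^+]$ that originates with Ketonen \cite{Ketonen} and Solovay \cite{Solovay}. The second clause is our reason for choosing $\lambda$ of countable cofinality.

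\begin{lemma}\label{lemma_cover}
Suppose $U$ is a fine $\kappa$-complete ultrafilter on $P$. Then there is a function $F\colon P\to\lambda^+$ in $N$ for which the following hold.
\begin{enumerate}
\item For every $\alpha<\lambda^+$, we have $\alpha\in X_{F(y)}$ for $U$-almost all $y$.
\item For every $Z\subseteq\lambda^+$ of size $\lambda$, we have
\[\cf(F(y))\leq|Z\cap y^*\cap X_{F(y)}|^{\omega}\]
for $U$-almost all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=\sup j[\lambda^+]$. The function $y\mapsto\sup y^*$ is in $N$, takes its values in $\lambda^+$, and represents an upper bound of $j[\lambda^+]$. Hence $\delta<j(\lambda^+)$, and we let $F\colon P\to\lambda^+$ be a function in $N$ that represents $\delta$.

(1) By \L o\'s' theorem, it suffices to show that $j(S_\alpha)$ reflects at $\delta$ in $\Ult$. The true cofinality of $\delta$ is $\lambda^+$, so its cofinality in $\Ult$ is uncountable. Let $C\in\Ult$ be club in $\delta$, and let $\bar C=\{\gamma<\lambda^+\st j(\gamma)\in C\}$. By the continuity of $j$, the set $\bar C$ is closed under suprema of $\omega$-sequences. It is also unbounded: given $\gamma_0$, pick $\gamma_0<\gamma_1<\cdots$ such that $C$ meets each of the intervals $(j(\gamma_n),j(\gamma_{n+1}))$, and note that $\sup_n\gamma_n\in\bar C$. Since $S_\alpha$ is a stationary set of ordinals of cofinality $\omega$, there is $\gamma\in S_\alpha\cap\bar C$, and then $j(\gamma)\in j(S_\alpha)\cap C$.

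(2) We have $Z\in N$ by the closure of $N$. As $\lambda^\omega=\lambda^+$, elementarity gives an injective sequence $\langle a_\gamma\st\gamma<\lambda^+\rangle\in N$ of countably infinite subsets of $Z$. The functions given by
\[t(y)=Z\cap y^*\cap X_{F(y)}\quad\text{and}\quad b(y)=\{\gamma<\lambda^+\st a_\gamma\subseteq t(y)\}\]
belong to $N$. By (1) and fineness, each element of $Z$ lies in $t(y)$ for almost all $y$. By countable completeness, each $\gamma<\lambda^+$ therefore lies in $b(y)$ for almost all $y$. So the set represented by $b$ includes $j[\lambda^+]$, and is unbounded below $\delta$. It follows that for almost all $y$, the set $b(y)\cap F(y)$ is cofinal in $F(y)$, and hence $\cf(F(y))\leq|b(y)|\leq|t(y)|^\omega$.
\end{proof}

Although $F$ depends on $U$, it always comes from the model $N$, which was chosen in advance. There are thus only $\lambda^+$ candidates for $F$, and each of them can be named by an element of $P$.

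\section{Colourings from local splitting}\label{section_colourings}

\subsection{Combining local witnesses}

The witnesses that we attach to the elements of $P$ will come from the following property. It says that on a set of size at most $\theta_\mu$, one function can take all values on every large trace of a given family, even when its behaviour on small pieces is prescribed up to constants.

\begin{definition}\label{definition_splitting}
Let $\cZ$ be a family of subsets of $\lambda^+$, and let $\Gamma$ be an abelian group. An inaccessible cardinal $\mu$ is \emph{$(\cZ,\Gamma)$-splitting} if whenever
\begin{itemize}
\item $C\subseteq\lambda^+$ has size at most $\theta_\mu$,
\item $E$ is an equivalence relation on $C$ with classes of size less than $\mu$, and
\item $f\colon C\to\Gamma$,
\end{itemize}
there is $\varepsilon\colon C\to\Gamma$, constant on each $E$-class, such that $f+\varepsilon$ maps $Z\cap C$ onto $\Gamma$ for every $Z\in\cZ$ with $|Z\cap C|\geq\mu$.
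\end{definition}

Different candidates for $F$ will ask for splitting at different cardinals, on sets that may overlap. The next lemma meets all of these demands with a single function.

\begin{lemma}\label{lemma_combining}
Suppose $Y\subseteq\lambda^+$, and for each $q$ in some index set $I$, we are given a $(\cZ,\Gamma)$-splitting cardinal $\mu_q$ and a set $Y_q\subseteq Y$ such that
\begin{itemize}
\item $|Y_q|\leq\theta_{\mu_q}$, and
\item $|\{q'\in I\st\alpha\in Y_{q'}\}|<\mu_q$ for all $\alpha\in Y_q$.
\end{itemize}
Then there is $h\colon Y\to\Gamma$ such that $h[Z\cap Y]=\Gamma$ whenever $Z\in\cZ$ and $|Z\cap Y_q|\geq\mu_q$ for some $q\in I$.
\end{lemma}

\begin{proof}
In this proof, $\mu$ and $\nu$ range over $\{\mu_q\st q\in I\}$. Let $E_\mu$ be the least equivalence relation on $Y$ for which each $Y_q$ with $\mu_q\leq\mu$ lies within one class. Define $E_{<\mu}$ in the same way from the sets $Y_q$ with $\mu_q<\mu$. Thus $E_\nu\subseteq E_{<\mu}\subseteq E_\mu$ for $\nu<\mu$.

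Every point lies in $Y_q$ for fewer than $\mu$ indices $q$ with $\mu_q\leq\mu$. Each of these sets has size at most $\theta_\mu$, so every $E_\mu$-class has size at most $\theta_\mu$. Those with $\mu_q<\mu$ have size less than $\mu$, because $\mu$ is inaccessible. As $\mu$ is regular and uncountable, every $E_{<\mu}$-class has size less than $\mu$.

By recursion on $\mu$, we choose functions $\varepsilon_\mu\colon Y\to\Gamma$ such that
\begin{enumerate}
\item $\varepsilon_\mu$ is constant on each $E_{<\mu}$-class,
\item $\varepsilon_\mu(\min C)=0$ for each $E_\mu$-class $C$, and
\item $\sum_{\nu\leq\mu}\varepsilon_\nu$ maps $Z\cap C$ onto $\Gamma$ whenever $C$ is an $E_\mu$-class, $Z\in\cZ$ and $|Z\cap C|\geq\mu$.
\end{enumerate}
Let us first see that (1) and (2) make all such sums pointwise finite. If $\varepsilon_\nu(\alpha)\neq0$, then the minimum of the $E_\nu$-class of $\alpha$ is not $E_{<\nu}$-equivalent to $\alpha$. It is therefore smaller than the minimum of the $E_{\nu'}$-class of $\alpha$ for every $\nu'<\nu$. Infinitely many such $\nu$ would thus produce an infinite descending sequence of ordinals.

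At stage $\mu$, we treat each $E_\mu$-class $C$ separately. Apply Definition \ref{definition_splitting} to $C$ and to the restrictions of $E_{<\mu}$ and of $\sum_{\nu<\mu}\varepsilon_\nu$ to $C$, obtaining a function $\varepsilon$. For $\alpha\in C$, let $\varepsilon_\mu(\alpha)=\varepsilon(\alpha)-\varepsilon(\min C)$. Adding a constant does not affect surjectivity, so (1)--(3) hold.

Finally, let $h=\sum_\nu\varepsilon_\nu$. Suppose $Z\in\cZ$ and $|Z\cap Y_q|\geq\mu_q$. Let $\mu=\mu_q$, and let $C$ be the $E_\mu$-class that includes $Y_q$. By (1), every $\varepsilon_\nu$ with $\nu>\mu$ is constant on $C$. Hence on $C$, the function $h$ differs from the sum in (3) by a constant, and so $h[Z\cap C]=\Gamma$.
\end{proof}

\subsection{The colouring}

We can now isolate the hypotheses under which the partition property fails.

\begin{theorem}\label{theorem_colouring}
Suppose $\kappa$ is strongly compact, $\lambda>\kappa$ is a cardinal of cofinality $\omega$ with $2^\lambda=\lambda^+$, and $\Gamma$ is an abelian group of size less than $\kappa$. Assume that there are a family $\cZ\subseteq[\lambda^+]^\lambda$, a set $B\subseteq\kappa$ of inaccessible cardinals, and a stationary set $S\subseteq\lambda^+$ of ordinals of cofinality $\omega$, such that
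\begin{enumerate}
\item[(a)] every subset of $\lambda^+$ of size $\lambda^+$ has a subset in $\cZ$,
\item[(b)] if $S$ reflects at $\delta<\lambda^+$, then $\cf(\delta)=\theta_\mu$ for some $\mu\in B$, and
\item[(c)] every $\mu\in B$ with $\mu>|\Gamma|$ is $(\cZ,\Gamma)$-splitting.
\end{enumerate}
Let $P$ be $P_\kappa\lambda$ or $P_\kappa(\lambda^+)$. Then there is $c\colon[P]^2_\subset\to\Gamma$ such that every cofinal $H\subseteq P$ has an element $y$ with
\[\{c(x,y)\st x\in H,\ x\subsetneq y,\ |x|<|y\cap\kappa|\}=\Gamma.\]
\end{theorem}

\begin{proof}
We use the objects fixed in Section \ref{section_ultrapowers}, for the given set $S$. Let $\langle F_q\st q<\lambda^+\rangle$ enumerate the functions from $P$ to $\lambda^+$ that belong to $N$. We regard $x_q$ as the name of $F_q$.

Fix $y\in P$. Let $I^y$ be the set of those $q<\lambda^+$ for which $\cf(F_q(y))=\theta_\mu$ for some $\mu\in B$ above $|\Gamma|$. This $\mu$ is unique, and we call it $\mu^y_q$. For $q\in I^y$, let
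\[Y^y_q=\{\alpha\in y^*\cap X_{F_q(y)}\st x_q\subseteq x_\alpha\text{ and }|x_\alpha|<\mu^y_q\}.\]
By Observation \ref{observation_basic}(2), $|Y^y_q|\leq\theta_{\mu^y_q}$. If $\alpha\in Y^y_q$, then every $q'$ with $\alpha\in Y^y_{q'}$ satisfies $x_{q'}\subseteq x_\alpha$, so there are at most $2^{|x_\alpha|}<\mu^y_q$ such indices. By (c), Lemma \ref{lemma_combining} applies with $Y=y^*$, and it yields a function $h_y\colon y^*\to\Gamma$. We code these witnesses into one colouring by setting
\[c(x_\alpha,y)=h_y(\alpha)\quad\text{whenever }x_\alpha\subsetneq y.\]

Now let $H\subseteq P$ be cofinal. The sets $\{y\in H\st x\subsetneq y\}$ for $x\in P$ generate a proper $\kappa$-complete filter. By strong compactness, it extends to a $\kappa$-complete ultrafilter $U$, which is fine and contains $H$. Pick $q<\lambda^+$ such that $F_q$ is as in Lemma \ref{lemma_cover} for $U$. The set $\{x\in H\st x_q\subseteq x\}$ is cofinal, so it has size $\lambda^+$. By (a), there are a cardinal $\eta<\kappa$ and a set $Z\in\cZ$ such that
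\begin{equation}\label{equation_Z}
x_\alpha\in H,\quad x_q\subseteq x_\alpha\quad\text{and}\quad|x_\alpha|=\eta\quad\text{for all }\alpha\in Z.
\end{equation}
Let $\chi=\max\{\eta,|\Gamma|,\omega\}$, and note that $\chi^{+\omega+2}<\kappa$. By Lemma \ref{lemma_cover}, and since $U$ is fine and $\kappa$-complete, almost all $y$ satisfy
\begin{enumerate}
\item[(i)] $y\in H$ and $|y\cap\kappa|>\chi$,
\item[(ii)] $\chi^{+\omega+2}\subseteq X_{F_q(y)}$, and
\item[(iii)] $\cf(F_q(y))\leq|Z\cap y^*\cap X_{F_q(y)}|^\omega$.
\end{enumerate}
Fix such a $y$. By (ii), Observation \ref{observation_basic}(2) and (b), there is $\mu\in B$ with $\cf(F_q(y))=\theta_\mu\geq\chi^{+\omega+2}$. Thus $\mu>\chi$, so $q\in I^y$ and $\mu^y_q=\mu$. By (\ref{equation_Z}), we have
\[Z\cap Y^y_q=Z\cap y^*\cap X_{F_q(y)}.\]
As $\mu$ is inaccessible, (iii) shows that this set has size at least $\mu$. Therefore $h_y[Z\cap y^*]=\Gamma$. For each $\alpha\in Z\cap y^*$, we have $x_\alpha\in H$, $x_\alpha\subsetneq y$ and $|x_\alpha|<|y\cap\kappa|$, so $y$ is as required.
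\end{proof}

\section{A preparatory iteration}\label{section_preparation}

In this section, we obtain hypothesis (b) of Theorem \ref{theorem_colouring} while keeping $\kappa$ supercompact. At the same time, we add a filter that will be needed to preserve strong compactness in Section \ref{section_splitting}.

\subsection{Review of lifting arguments}

We use the basic theory of Easton support iterations and products, and the following standard facts. All of this can be found in \cite{Cummings}.

\begin{fact}\label{fact_lifting}\quad
\begin{enumerate}
\item {\rm(Silver)} Suppose $j\colon M\to M'$ is elementary, $G$ is $M$-generic for $\bP$, $G'$ is $M'$-generic for $j(\bP)$, and $j[G]\subseteq G'$. Then $j$ extends to an elementary embedding from $M[G]$ to $M'[G']$.
\item Suppose $M$ is an inner model that is closed under $\theta$-sequences, and $G$ is $V$-generic for a forcing in $M$ of size at most $\theta$. Then $M[G]$ is closed under $\theta$-sequences in $V[G]$.
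\item Suppose $M$ is an inner model that is closed under $\theta$-sequences, $\bP$ is $\theta^+$-strategically closed in $M$, and at most $\theta^+$ dense subsets of $\bP$ belong to $M$. Then every condition lies in an $M$-generic filter $G\in V$, and $M[G]$ is closed under $\theta$-sequences.
\item {\rm(Easton)} Suppose $\sigma$ is regular and uncountable, $\bP$ is $\sigma$-c.c., and $\bQ$ is $\sigma$-closed. Then any generic filters $G$ for $\bP$ and $G'$ for $\bQ$ are mutually generic, and every sequence of ordinals of length less than $\sigma$ in $V[G\times G']$ belongs to $V[G]$.
\end{enumerate}
\end{fact}

\subsection{The iterands}

The forcing $\bS_\mu(A)$ below is a variant of the usual forcing to add a nonreflecting stationary set. The forcing $\bQ_\mu$ implements an idea of Woodin, which is to add by forcing a generic filter that an ultrapower lacks (see \cite{Cummings}).

\begin{definition}
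Let $\mu$ be inaccessible, and let $A$ be a set of cardinals.
\begin{itemize}
\item $\bC_\mu$ consists of the partial functions from $\theta_\mu$ to $\mu$ of size less than $\mu$, ordered by reverse inclusion.
\item $\bQ_\mu$ consists of the functions $p\colon\mu\to\bC_\mu$, where $p'\leq p$ if $p'(\xi)\supseteq p(\xi)$ for all sufficiently large $\xi<\mu$.
\item $\bS_\mu(A)$ consists of the functions $s\colon\gamma\to2$, for $\gamma<\theta_\mu$, such that $s^{-1}[\{1\}]$ contains only ordinals of cofinality $\omega$, and reflects only at ordinals whose cofinality is in $A$. It is ordered by end-extension.
\item $\bR_\mu(A)=\bS_\mu(A)\times\bQ_\mu$.
\end{itemize}
\end{definition}

Note that $\bC_\mu$ is $\mu$-closed and $\mu^+$-c.c.

\begin{lemma}\label{lemma_iterands}
Suppose $\mu$ is inaccessible, and the $\GCH$ holds from $\mu$ onwards.
\begin{enumerate}
\item $\bS_\mu(A)$ is $\theta_\mu$-strategically closed.
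\item $\bQ_\mu$ is $\mu^+$-directed closed and $\mu^{++}$-c.c.
\item $\bR_\mu(A)$ has size $\theta_\mu$, is $\mu^+$-strategically closed, and preserves cofinalities. It preserves the $\GCH$ at $\mu$, and from $\mu^{+\omega}$ onwards.
\item $\bR_\mu(A)$ adds a stationary subset of $\theta_\mu$ which consists of ordinals of cofinality $\omega$, and which reflects at $\delta<\theta_\mu$ only if $\cf(\delta)\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At an even stage $\xi>0$, let $u_\xi$ be the union of the earlier moves, and play $u_\xi$ followed by a single $0$. If $\xi$ is a limit, then the ordinals $\dom(u_{\xi'})$, for even $\xi'$ with $0<\xi'<\xi$, form a club in $\dom(u_\xi)$ on which $u_\xi$ vanishes. So $u_\xi$ is a condition.

(2) Let $\{p_i\st i<\mu\}$ be directed. For each $i$, choose $b_i<\mu$ such that $p_i(\xi)$ is compatible with $p_{i'}(\xi)$ for all $i'<i$ and all $\xi\geq b_i$. A lower bound is given by
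\[p(\xi)=\bigcup\{p_i(\xi)\st i<\xi\text{ and }b_i\leq\xi\}.\]
For the chain condition, consider $\mu^{++}$ conditions. The sets $\bigcup_{\xi<\mu}\dom(p(\xi))$ have size at most $\mu$, so we may assume that they form a $\Delta$-system with root $r$. There are at most $\mu^+$ possibilities for $\langle p(\xi)\restriction r\st\xi<\mu\rangle$, and two of our conditions that agree on this sequence are compatible.

(3) Both factors have size $\theta_\mu$. By (1), the first factor adds no sequences of length less than $\theta_\mu$. So it preserves cofinalities and the $\GCH$ from $\mu$ onwards, and it does not change $\bQ_\mu$. Hence (2) still holds after forcing with it. The claims follow from this and a count of nice names.

(4) Let $\dot S$ name the set whose characteristic function is added by $\bS_\mu(A)$. Suppose $s_0$ forces that $\dot C$ is club in $\theta_\mu$. Choose conditions $s_{n+1}\leq s_n$ and ordinals $\beta_n\in\dom(s_{n+1})\setminus\dom(s_n)$ such that $s_{n+1}$ forces $\beta_n\in\dot C$. Then $\bigcup_ns_n$ followed by a single $1$ is a condition, and it forces $\sup_n\beta_n\in\dot C\cap\dot S$. So $\dot S$ is stationary, and it remains so after the $\mu^{++}$-c.c.\ forcing $\bQ_\mu$. The restriction on its reflection points is built into the conditions, and it persists because nonstationary sets stay nonstationary.
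\end{proof}

\subsection{The iteration}

The proof of the next theorem follows Silver's method of master conditions.

\begin{theorem}\label{theorem_preparation}
Suppose the $\GCH$ holds, $\kappa$ is supercompact, and there is no inaccessible cardinal above $\kappa$. Let $\lambda=\kappa^{+\omega}$, and let $B$ be the set of measurable cardinals below $\kappa$. Then there is a cofinality preserving forcing extension $W$ in which the following hold.
\begin{enumerate}
\item The elements of $B$ are inaccessible, $2^\kappa=\kappa^+$, and the $\GCH$ holds from $\lambda$ onwards.
\item There is a stationary set $S\subseteq\lambda^+$ of ordinals of cofinality $\omega$ which reflects at $\delta<\lambda^+$ only if $\cf(\delta)=\theta_\mu$ for some $\mu\in B$.
\item For every regular $\theta>\lambda$, some normal fine measure on $P_\kappa\theta$ contains the set $\{x\st x\cap\kappa\in B\}$.
\item There is a normal measure $D$ on $\kappa$ with $B\notin D$ such that, if $j_D\colon W\to M_D$ is its ultrapower embedding, then some $g\in W$ is $M_D$-generic for $j_D(\bC_\kappa)$.
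\end{enumerate}
\end{theorem}

\begin{proof}
Let $\langle\bL_\alpha\st\alpha\leq\kappa+1\rangle$ be the Easton support iteration which at each stage $\mu\in B\cup\{\kappa\}$ forces with
\[\bR_\mu(\{\theta_\nu\st\nu\in B\cap\mu\}),\]
and which is trivial at all other stages. For such $\mu$, the forcing $\bL_\mu$ has size at most $\mu$ and preserves the inaccessibility of $\mu$, so Lemma \ref{lemma_iterands} applies in its extension. Let $G$ be generic for $\bL_\kappa$, write $\bR=\bS\times\bQ$ for the forcing at stage $\kappa$, and let $K=K_0\times K_1$ be $V[G]$-generic for $\bR$. We set $W=V[G][K]$.

To see that cofinalities are preserved, let $\sigma<\delta$ be regular in $V$. The stages from $\sigma$ onwards form a $\sigma^+$-strategically closed forcing, so a cofinal map from $\sigma$ to $\delta$ would be added by the stages below $\sigma$. If there is a last nontrivial stage $\mu<\sigma$, this is ruled out by $|\bL_\mu|\leq\mu$ and Lemma \ref{lemma_iterands}(3). If not, then by the $\GCH$, these stages form a forcing with a dense subset of size at most $\sigma$, and it is ruled out again. Now (1) and (2) follow from Lemma \ref{lemma_iterands} and the closure of the tails of the iteration.

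For (3), let $\theta>\lambda$ be regular, and let $j\colon V\to M$ be the ultrapower by a normal fine measure on $P_\kappa\theta$. In $M$, the cardinal $\kappa$ is measurable, and no cardinal in $(\kappa,\theta]$ is inaccessible. So $\kappa\in j(B)$, and $j(\bL_\kappa)$ factors as $\bL_{\kappa+1}$ followed by a $\theta^+$-strategically closed tail. By Fact \ref{fact_lifting}(2), $M[G][K]$ is closed under $\theta$-sequences in $W$. It contains at most $|j(\kappa^+)|\leq(\kappa^+)^\theta=\theta^+$ dense subsets of the tail. By Fact \ref{fact_lifting}(1) and (3), we can lift $j$ within $W$ to
\[j\colon V[G]\to M[j(G)],\]
where $M[j(G)]$ is closed under $\theta$-sequences in $W$. In particular, $j[K_0]$ and $j[K_1]$ are elements of $M[j(G)]$.

The function $s=\bigcup j[K_0]$ has domain $\delta=\sup j[\lambda^+]<j(\lambda^+)$. Each of its proper initial segments is a condition in $j(\bS)$. Moreover, in $M[j(G)]$, we have $\cf(\delta)=\lambda^+=\theta_\kappa$. Since $\kappa\in j(B)$, conditions in $j(\bS)$ are allowed to reflect at $\delta$. Hence $s\in j(\bS)$. The set $j[K_1]$ is directed and has size at most $\lambda^+<j(\kappa)$, so it has a lower bound $p\in j(\bQ)$. The model $M[j(G)]$ contains at most $|j(\lambda^{++})|\leq(\lambda^{++})^\theta=\theta^+$ dense subsets of $j(\bR)$, and this forcing is $\theta^+$-strategically closed there. So $W$ contains an $M[j(G)]$-generic filter for $j(\bR)$ with $\langle s,p\rangle$ as an element, and we can lift $j$ to $W$, within $W$. The measure $\{X\subseteq P_\kappa\theta\st j[\theta]\in j(X)\}$ witnesses (3).

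For (4), let $i\colon V\to M'$ be the ultrapower by a normal measure on $\kappa$ of Mitchell order $0$, so that $\kappa\notin i(B)$. Then $i(\bL_\kappa)$ factors as $\bL_\kappa$ followed by a $\kappa^+$-strategically closed tail, which has at most $|i(\kappa^+)|=\kappa^+$ dense subsets in $M'[G]$. So $i$ lifts to $V[G]$, within $V[G]$, and the normal measure $D$ derived from the lift does not contain $B$. As $\bR$ adds no $\kappa$-sequences, $D$ is still a normal measure in $W$.

Let $g$ be the filter on $j_D(\bC_\kappa)$ generated by $\{[p]_D\st p\in K_1\}$. This set is directed, because $D$ contains all cobounded sets. A maximal antichain of $j_D(\bC_\kappa)$ in $M_D$ is represented by a sequence $\langle\mathcal A_\xi\st\xi<\kappa\rangle\in W$ of maximal antichains of $\bC_\kappa$. Each of these has size at most $\kappa$, so the whole sequence belongs to $V[G]$. The set of $p\in\bQ$ for which every $p(\xi)$ extends an element of $\mathcal A_\xi$ is dense and lies in $V[G]$, so it meets $K_1$. Therefore $g$ meets the given antichain.
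\end{proof}

\section{Splitting from Cohen forcing}\label{section_splitting}

From now on, our ground model is the model $W$ of Theorem \ref{theorem_preparation}, and $\lambda$, $B$, $S$, $D$ and $g$ are as in that theorem.\footnote{In particular, $B$ continues to denote the set of cardinals below $\kappa$ that were measurable in the original model.} In $W$, let $\bP$ be the Easton support product of the forcings $\bC_\mu$ for $\mu\in B$. Then $\bP\subseteq V_\kappa$ has size $\kappa$, and it is $\kappa$-c.c.\ because $\kappa$ is Mahlo. Let $G$ be $W$-generic for $\bP$. We write $\bP_{\leq\nu}$, $\bP_{<\nu}$, $\bP_{>\nu}$ and $G_{\leq\nu}$ for the restrictions to the indicated coordinates, and we let
\[\cZ=([\lambda^+]^\lambda)^W.\]

\subsection{The combinatorial hypotheses}

We start with some routine preservation facts.

\begin{lemma}\label{lemma_preservation}
The following hold in $W[G]$.
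\begin{enumerate}
\item $\lambda=\kappa^{+\omega}$, $2^\lambda=\lambda^+$, and $S$ is stationary.
\item Every $\mu\in B$ is inaccessible, $\theta_\mu$ has the same value as in $W$, and every $\theta_\mu$-sequence of ordinals belongs to $W[G_{\leq\mu}]$.
\item Hypotheses {\rm(a)} and {\rm(b)} of Theorem \ref{theorem_colouring} hold for $\cZ$, $B$ and $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) holds because $\bP$ is $\kappa$-c.c.\ and has size $\kappa$.

For (2), let $\nu<\kappa$, and let $\iota$ be the least inaccessible of $W$ above $\nu$. Then $|\bP_{\leq\nu}|<\iota$, and $\bP_{>\nu}$ is $\iota$-closed. By Fact \ref{fact_lifting}(4), all sequences of ordinals of length less than $\iota$ lie in $W[G_{\leq\nu}]$. Applied to all $\nu<\mu$, this shows that $\mu$ stays inaccessible. Applied to $\nu=\mu$, it gives the claim on $\theta_\mu$-sequences. Since $|\bP_{<\mu}|\leq\mu$, the forcing $\bP_{\leq\mu}=\bP_{<\mu}\times\bC_\mu$ is $\mu^+$-c.c., so all cardinals in $[\mu,\theta_\mu]$ are preserved.

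For (3), if a subset of $\lambda^+$ has size $\lambda^+$, then one condition in $G$ forces $\lambda^+$ many ordinals into it. This gives (a). If $S$ reflects at $\delta<\lambda^+$ in $W[G]$, then it does so in $W$. Hence $\cf(\delta)=\theta_\mu$ in $W$ for some $\mu\in B$, and by (2), this remains true in $W[G]$.
\end{proof}

The objects in Definition \ref{definition_splitting} may themselves depend on the generic filter. We get around this by reading off $\varepsilon$ from coordinates on which the relevant information does not depend.

\begin{lemma}\label{lemma_splitting}
Suppose $\mu\in B$, and $\Gamma\in W$ is an abelian group whose underlying set is a cardinal $\tau<\mu$. Then $\mu$ is $(\cZ,\Gamma)$-splitting in $W[G]$.
\end{lemma}

\begin{proof}
Let $C$, $E$ and $f$ be as in Definition \ref{definition_splitting}, and for $\alpha\in C$, let $r(\alpha)$ be the minimum of the $E$-class of $\alpha$. By Lemma \ref{lemma_preservation}(2), these objects lie in $W[G_{\leq\mu}]$. Choose $(\bP_{<\mu}\times\bC_\mu)$-names $\dot C$, $\dot r$ and $\dot f$ for them. We may assume every condition to force that $\dot C\subseteq\lambda^+$ has size at most $\theta_\mu$, that $\dot r\colon\dot C\to\dot C$ has fibres of size less than $\mu$, and that $\dot f\colon\dot C\to\Gamma$.

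Work in $W$, and recall that $\bP_{<\mu}\times\bC_\mu$ is $\mu^+$-c.c. There is a set $A\subseteq\lambda^+$ of size $\theta_\mu$ that is forced to include $\dot C$. For $\alpha\in A$, choose a maximal antichain $\mathcal A_\alpha$ of conditions that decide whether $\alpha\in\dot C$, and that also decide $\dot r(\alpha)$ and $\dot f(\alpha)$ when the answer is positive. Let
\[u_\alpha=\bigcup\{\dom(w)\st\langle b,w\rangle\in\mathcal A_\alpha\}.\]
For $\beta\in A$, let $A_\beta$ be the set of all $\alpha$ such that some condition forces $\alpha\in\dot C$ and $\dot r(\alpha)=\beta$. By the chain condition, all the sets $u_\alpha$ and $A_\beta$ have size at most $\mu$. By a recursion of length $\theta_\mu$, we can thus choose an injection $m\colon A\to\theta_\mu$ such that
\begin{equation}\label{equation_fresh}
m(\beta)\notin u_\alpha\quad\text{whenever }\alpha\in A_\beta.
\end{equation}

In $W[G_{\leq\mu}]$, let $e\colon\theta_\mu\to\mu$ be the function added by $\bC_\mu$. For $\alpha\in C$, set $\varepsilon(\alpha)=e(m(r(\alpha)))$ if this ordinal is less than $\tau$, and $\varepsilon(\alpha)=0$ otherwise. Then $\varepsilon$ is constant on $E$-classes. Let $\dot\varepsilon$ be the name given by this definition.

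Fix $Z\in\cZ$ and $\gamma\in\Gamma$. It suffices to show that any condition $\langle a,p\rangle$ which forces $|Z\cap\dot C|\geq\mu$ has an extension forcing that $\dot f+\dot\varepsilon$ takes the value $\gamma$ on $Z\cap\dot C$. As $\mu$ remains regular, $\langle a,p\rangle$ forces that $m\circ\dot r$ takes at least $\mu$ values on $Z\cap\dot C$, and hence some value outside $\dom(p)$. So there are $\alpha\in Z\cap A$ and a condition $\langle b,w\rangle\in\mathcal A_\alpha$ that is compatible with $\langle a,p\rangle$ and forces
\[\alpha\in\dot C,\quad\dot r(\alpha)=\beta\quad\text{and}\quad\dot f(\alpha)=\gamma',\]
for some $\gamma'\in\Gamma$ and some $\beta$ with $m(\beta)\notin\dom(p)$. By (\ref{equation_fresh}), we also have $m(\beta)\notin\dom(w)$. Let $a'$ be a common extension of $a$ and $b$. Then
\[\big\langle a',\ p\cup w\cup\{\langle m(\beta),\gamma-\gamma'\rangle\}\big\rangle\]
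is a condition below $\langle a,p\rangle$ which forces $\dot f(\alpha)+\dot\varepsilon(\alpha)=\gamma$.
\end{proof}

\subsection{Preserving strong compactness}

A supercompactness embedding with $\kappa$ in the image of $B$ does not lift to $W[G]$, as there is no generic filter for $\bC_\kappa$. We follow it by the ultrapower by $D$, which turns the missing filter into one for $j_D(\bC_\kappa)$, and there we can use $g$. Composing the two embeddings in this way is a technique of Magidor, presented in \cite{ApterCummings}.

\begin{theorem}\label{theorem_compactness}
$\kappa$ is strongly compact in $W[G]$.
\end{theorem}

\begin{proof}
Work in $W$, and let $\theta>\lambda$ be regular. Note that $\theta^{<\kappa}=\theta$, as $\kappa$ is supercompact \cite{Solovay}. Let $j_1\colon W\to M_1$ be the ultrapower by a measure as in Theorem \ref{theorem_preparation}(3). Then $\kappa\in j_1(B)$. Since $M_1$ is closed under $\theta$-sequences, it has no inaccessible cardinal in $(\kappa,\theta]$. Thus
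\[j_1(\bP)\cong\bP\times\bC_\kappa\times\bT,\]
where $\bT$ is $\theta^+$-closed. We have $D\in M_1$, and we let $k\colon M_1\to M$ be the ultrapower of $M_1$ by $D$. By the closure of $M_1$, we have $k=j_D\restriction M_1$ and $M\subseteq M_D$. As $\kappa\notin k(B)$, we can write $k(\bP)\cong\bP\times\bT'$, where $\bT'$ is $\kappa^+$-closed. For $j=k\circ j_1\colon W\to M$, this gives
\[j(\bP)\cong\bP\times\bT'\times k(\bC_\kappa)\times k(\bT).\]
Each of the last three factors has an $M$-generic filter in $W$:
\begin{itemize}
\item $M_D$ contains at most $|j_D(\kappa^+)|=\kappa^+$ dense subsets of $\bT'$. By Fact \ref{fact_lifting}(3), there is an $M_D$-generic filter for $\bT'$, and it is $M$-generic.
\item The filter $g$ is $M_D$-generic for $k(\bC_\kappa)$, and hence $M$-generic.
\item $M_1$ contains at most $|j_1(\kappa^+)|\leq(\kappa^+)^\theta=\theta^+$ dense subsets of $\bT$, so there is an $M_1$-generic filter $K$ for $\bT$. Every dense open subset of $k(\bT)$ in $M$ is represented by a $\kappa$-sequence in $M_1$ of dense open subsets of $\bT$, and $K$ meets the intersection of this sequence. So $k[K]$ generates an $M$-generic filter for $k(\bT)$.
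\end{itemize}
In $M$, the forcing $\bT'$ is $k(\kappa)$-c.c., being a factor of $k(\bP)$, while $k(\bC_\kappa)$ is $k(\kappa)$-closed. Their product has size $k(\lambda^+)\leq k(\theta)$, while $k(\bT)$ is $k(\theta)^+$-closed. Two applications of Fact \ref{fact_lifting}(4) over $M$ show that the product $G^*$ of our three filters is $M$-generic. Since $M[G^*]\subseteq W$, the filter $G$ is $M[G^*]$-generic, and so $G\times G^*$ is $M$-generic for $j(\bP)$.

As $j$ fixes every condition in $\bP$, it lifts within $W[G]$ to
\[j\colon W[G]\to M[G\times G^*].\]
The set $s=k(j_1[\theta])\in M$ satisfies $j[\theta]\subseteq s\subseteq j(\theta)$, and its size in $M$ is $k(\theta)<j(\kappa)$. Therefore $\{X\subseteq P_\kappa\theta\st s\in j(X)\}$ is a fine $\kappa$-complete ultrafilter on $P_\kappa\theta$ in $W[G]$. Since $\theta$ can be arbitrarily large, $\kappa$ is strongly compact.
\end{proof}

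We are now ready to put the pieces together.

\begin{proof}[Proof of Theorem \ref{theorem_main}]
The model is $W[G]$, in which $\kappa$ is strongly compact by Theorem \ref{theorem_compactness}. Given a nonzero cardinal $\tau<\kappa$, pick an abelian group $\Gamma\in W$ with underlying set $\tau$. By Lemmas \ref{lemma_preservation} and \ref{lemma_splitting}, all hypotheses of Theorem \ref{theorem_colouring} hold in $W[G]$ for $\lambda=\kappa^{+\omega}$. That theorem provides the required colourings of $[P_\kappa\lambda]^2_\subset$ and of $[P_\kappa(\lambda^+)]^2_\subset$. For $\tau=2$, they have no cofinal homogeneous sets.
\end{proof}

\section{On the remaining cases}\label{section_questions}

Let us first record what Theorem \ref{theorem_main} says about the converse of Matet's theorem.

\begin{corollary}
If a supercompact cardinal is consistent, then the statement ``every strongly compact $\kappa$ satisfies $\Part(\kappa,\zeta)$ for all $\zeta\geq\kappa$'' is independent of $\ZFC$ together with the existence of a strongly compact cardinal.
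\end{corollary}

\begin{proof}
The statement fails in the model of Theorem \ref{theorem_main}. By Magidor \cite{Magidor76}, it is consistent that the least strongly compact cardinal $\kappa$ is supercompact. Truncate such a model at the least inaccessible above $\kappa$, if there is one. No smaller cardinal becomes strongly compact, since a cardinal that is strongly compact up to a supercompact cardinal is fully strongly compact. So $\kappa$ is then the only strongly compact cardinal, and the statement holds by Fact \ref{fact_known}(1).
\end{proof}

Our argument depends on the equations $|P|=\lambda^\omega=2^\lambda=\lambda^+$, which provide both the model $N$ and the estimate in Lemma \ref{lemma_cover}(2). It gives no information about $P_\kappa\zeta$ when $\zeta<\kappa^{+\omega}$.

\begin{question}
If $\kappa$ is strongly compact, must $\Part(\kappa,\kappa^+)$ hold?
\end{question}

The $\GCH$ fails at every $\mu\in B$ in our model, and we started from more than a strongly compact cardinal.

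\begin{question}
Can the partition property fail at a strongly compact cardinal under the $\GCH$? Is its failure at a strongly compact cardinal consistent relative to a strongly compact cardinal alone?
\end{question}

Finally, our results do not decide whether the implication in Fact \ref{fact_known}(1) can be reversed.

\begin{question}
If $\Part(\kappa,\zeta)$ holds for all $\zeta\geq\kappa$, must $\kappa$ be supercompact?
\end{question}

\end{document}
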